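\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Fg}{\mathbb F_g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\OR}{\mathcal O(\overline R)}
\newcommand{\x}{\mathbf x}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

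\title{One Pick matrix and the $C^*$-envelope on finite Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finite bordered Riemann surface with fundamental group $\Fg$. The classical solutions of the Pick problem on $R$ test infinitely many kernels. We show that one kernel is enough, for matrix data of every size, once at most $2g$ fixed auxiliary nodes with unspecified values are added. The bound $2g$ is optimal. The criterion comes from a commutant lifting theorem and also covers constrained algebras. We then compute the obstruction to omitting the auxiliary nodes. For $g\geq1$ and every set $F$ of $n\geq 2g+1$ nodes, $C^*_e(H^\infty(R)/I_F)\cong M_n(C^*(\Fg))$, and every irreducible representation of this algebra is a boundary representation. The case $g=1$ is due to McCullough and Paulsen.
\end{abstract}
\maketitle

\section{Introduction}

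Let $F=\{z_1,\dots,z_n\}$ be a subset of the unit disc $\D$, and let $W_1,\dots,W_n\in M_k$. By the matrix form of Pick's theorem, a holomorphic function $f$ with $\|f\|_\infty\leq1$ and $f(z_i)=W_i$ exists exactly when
\[
\big[(I-W_iW_j^*)K(z_i,z_j)\big]_{i,j=1}^n\geq0,\qquad K(z,w)=\frac1{1-z\overline w}.
\]
Sarason \cite{Sar} derived this from a lifting theorem. His argument identifies $H^\infty/I_F$, where $I_F$ is the ideal of functions vanishing on $F$, with an algebra of $n\times n$ matrices.

On a planar domain with $g$ holes, the standard criteria involve infinitely many conditions. Abrahamse \cite{Abr} tests scalar data against a $g$-torus of kernels. Ball \cite{Ball} tests matrix data against the kernels of flat unitary bundles, and the rank of these bundles grows with $k$. See \cite{Rag} for Fuchsian groups and \cite{MS} for commutant lifting with test functions. How much of these families can be discarded is studied in \cite{BC,FV,McC}.

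McCullough and Paulsen \cite{MP} measured the complexity of the problem by the $C^*$-envelope of the quotient algebra. For the annulus and $n\geq3$ they obtained $M_n(C(\T))$. Ben Ayun and Shamovich \cite{BAS} took up the singular analog of the annulus, the algebra $\{f\in H^\infty(\D) : f(0)=f(\lambda)\}$, and found four nodes for which the envelope is infinite-dimensional. An infinite-dimensional envelope rules out every finite list of Pick matrices on the given nodes.

This leaves two problems. The first is to find a finite Pick criterion on a multiply connected surface, and the second is to determine the envelope when $g\geq2$. For constrained algebras on the disc, a finite criterion is obtained by treating the value at the singular point as an unknown \cite{DPRS,BBtH}. A smooth surface has no singular point. We show that the critical points of an Ahlfors map can take its place.

Let $R$ be a finite bordered Riemann surface whose fundamental group is the free group $\Fg$ of rank $g$. Let $K$ be the reproducing kernel of the Hardy space of any boundary measure with positive continuous density. Our first result is proved in Section~\ref{sec:pick}.

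\begin{thmA}[Theorem \ref{thm:dist}]\label{A}
There are $m\leq2g$ points of $R$, depending only on $R$, with the following property. Let $z_1,\dots,z_n\in R$ be distinct, let $W_1,\dots,W_n\in M_k$, and denote the $m$ points by $z_{n+1},\dots,z_{n+m}$. There is an $f\in M_k(H^\infty(R))$ with $\|f\|_\infty\leq1$ and $f(z_i)=W_i$ for $i\leq n$ if and only if there are $W_{n+1},\dots,W_{n+m}\in M_k$ such that
\begin{equation}\label{eq:pick}
\big[(I-W_iW_j^*)K(z_i,z_j)\big]_{i,j=1}^{n+m}\geq0 .
\end{equation}
At a repeated point, values are replaced by Taylor coefficients and $K$ by its derivatives.
\end{thmA}

The interpolant is not required to take the auxiliary values. By a Schur complement, \eqref{eq:pick} is a linear matrix inequality in the $W_i$. On the annulus $\{r<|z|<1/r\}$ the auxiliary nodes are $1$ and $-1$. Section~\ref{sec:lower} shows that the count is sharp.

\begin{thmA}[Theorem \ref{thm:lower}]\label{B}
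For every $g\geq1$ there is a planar domain with $g$ holes on which Theorem~\ref{A} fails for every choice of fewer than $2g$ auxiliary nodes and every choice of the measure, already for scalar data.
\end{thmA}

Section~\ref{sec:env} solves the second problem. Here $C^*(\Fg)$ is the full group $C^*$-algebra.

\begin{thmA}[Theorem \ref{thm:env}]\label{C}
Let $g\geq1$ and let $F\subset R$ be any set of $n\geq2g+1$ points. Then
\[
C^*_e(H^\infty(R)/I_F)\cong M_n(C^*(\Fg)),
\]
and every unital representation of this $C^*$-algebra has the unique extension property.
\end{thmA}

For $g=1$ this is the theorem of McCullough and Paulsen, with the same bound on $n$. For $g\geq2$ the algebra $C^*(\Fg)$ is not exact, and exactness passes to subalgebras and quotients \cite{BO}. Thus $H^\infty(R)/I_F$ is not completely isometrically isomorphic to a subalgebra of an exact $C^*$-algebra, and no family of kernels of bounded matrix size on $F$ solves the matrix problem. By Theorem~\ref{A}, the same algebra is nevertheless a quotient of an algebra of matrices of size at most $n+2g$.

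The proof of Theorem~\ref{A} lifts with respect to one inner function and then takes a diagonal. Its closest precursor is the conditional expectation of Forelli \cite{For} and Earle--Marden \cite{EM} on the universal cover, which also creates poles at critical points. The formula for the diagonal is the classical dual basis formula for the trace. Pushing forward along an inner function is a standard device; see, for instance, \cite{AV,KS}. A scalar Pick problem is also a moment problem on a real curve, so some semidefinite description of it can be extracted from Scheiderer's theorem \cite{Sch}. That route gives no Pick matrix and no bound on the size. The proof of Theorem~\ref{C} uses the bundle shifts of \cite{AD} and the description of kernel functions as sections on the double of $R$, as in \cite{BC,AV}.

\section{Pick kernel for $H^\infty(R)$}\label{sec:pick}

Throughout, $R$ is the interior of a compact connected bordered Riemann surface $\overline R$ with $\partial R\neq\emptyset$. Its double $X=R\cup\partial R\cup R^*$ is a compact surface of genus $g$ with an antiholomorphic involution $x\mapsto x^*$ fixing $\partial R$. We write $\OR$ for the functions holomorphic near $\overline R$.

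A measure $\mu$ on $\partial R$ is \emph{admissible} if it has a positive continuous density with respect to arc length. The closure of $\OR$ in $L^2=L^2(\mu)$ is the Hardy space $H^2$, and $H^2\cap L^\infty=H^\infty=H^\infty(R)$. We use the standard theory of these spaces \cite{Roy}, including the Cauchy--Read theorem:
\begin{itemize}
\item[(CR)] A $1$-form on $\partial R$ with coefficient in $L^p$, where $p\in\{2,\infty\}$, annihilates $\OR$ if and only if it is the boundary value of a holomorphic form on $R$ of class $H^p$.
\end{itemize}

For an effective divisor $D$ on $R$, choose $b_D\in\OR$ whose divisor on $\overline R$ is $D$. Let $\Pi$ denote orthogonal projection, and put
\[
I_D=b_DH^\infty,\qquad \cM_D=H^2\ominus b_DH^2,\qquad \rho_D(f)=\Pi_{\cM_D}M_f|_{\cM_D}.
\]
The space $\cM_D$ has dimension $\deg D$. It is spanned by the kernel functions at the points of $D$, together with their derivatives at multiple points. We apply $\rho_D$ entrywise to matrices. The inequality $\|\rho_D(f)\|\leq1$ says that the Pick matrix of the data of $f$ on $D$ is positive semidefinite.

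By a theorem of Ahlfors \cite{Ahl}, there is a proper holomorphic map $\theta\colon R\to\D$ of degree $d\leq g+1$. Fix one. It extends to $X$ by reflection, and it restricts to an unramified $d$-fold covering $\partial R\to\T$. Let $P$ be its ramification divisor in $R$. Since $R$ has Euler characteristic $1-g$, the Riemann--Hurwitz formula gives
\[
\deg P=d+g-1\leq2g .
\]
The main theorem of this section is a distance formula. With $D=F$ it is Theorem~\ref{A}, and the auxiliary nodes are the points of $P$.

\begin{thm}\label{thm:dist}
Let $\mu$ be admissible, let $D$ be an effective divisor, and let $f\in M_k(H^\infty)$. There is an $f'\in f+M_k(I_D)$ with $\|f'\|_\infty\leq\|\rho_{D+P}(f)\|$. Consequently,
\[
\|f+M_k(I_D)\|=\min_{h\in M_k(I_D)}\|\rho_{D+P}(f+h)\|.
\]
\end{thm}

We deduce it from a lifting theorem. Let $\cE$ and $\cF$ be separable Hilbert spaces. Submodules and module maps are taken over $\OR$, and submodules are closed. If $\cN\subset H^2\otimes\cF$ is a submodule, then so is $b_P\cN$, because $b_P$ is bounded below on $\partial R$.

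\begin{thm}\label{thm:lift}
Let $\cN\subset H^2\otimes\cF$ be a submodule with quotient map $q$, and let $T\colon H^2\otimes\cE\to(H^2\otimes\cF)/\cN$ be a module map. The following are equivalent.
\begin{enumerate}
\item $T=qM_f$ for a holomorphic $f\colon R\to B(\cE,\cF)$ with $\|f\|_\infty\leq1$.
\item $T$ lifts to a contractive module map $T'\colon H^2\otimes\cE\to(H^2\otimes\cF)/b_P\cN$.
\end{enumerate}
\end{thm}

When $\dim\cF=k$, the two quotients differ by a space of dimension at most $2gk$. We need two lemmas.

\begin{lem}\label{lem:dual}
There are $c_1,\dots,c_d\in\OR$ and $a_1,\dots,a_d\in b_P^{-1}\OR$ such that
\begin{equation}\label{eq:dual}
\sum_{j=1}^d a_j(x)c_j(y)=\delta_{x,y}\qquad(x,y\in\partial R,\ \theta(x)=\theta(y)).
\end{equation}
The functions $\overline\theta^{\,l}f$, with $l\geq0$ and $f\in\OR$, are dense in $C(\partial R)$.
\end{lem}

\begin{proof}
Choose $r>1$ so that $R'=\theta^{-1}(r\D)$ has no critical points of $\theta$ outside $R$. Near each point of a fiber $\theta^{-1}(\zeta_0)$ there is a coordinate $t$ with $\theta-\zeta_0=t^\nu$. Take the functions $1,t,\dots,t^{\nu-1}$ near that point, extended by zero near the other points of the fiber. As the point varies over the fiber, we obtain a local basis of the direct image $\theta_*\mathcal O_{R'}$. The corresponding functions $t^{-l}/\nu$, $0\leq l<\nu$, are dual to this basis in the sense of \eqref{eq:dual} on the nearby regular fibers. Indeed, $\nu^{-1}\sum_{l<\nu}\epsilon^l=\delta_{\epsilon,1}$ when $\epsilon^\nu=1$. These dual functions have poles of order at most $\nu-1$.

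A holomorphic vector bundle on a disc is trivial, so $\theta_*\mathcal O_{R'}$ has a global basis $c_1,\dots,c_d$. On regular fibers the matrix $[c_j(y)]$ is invertible, and \eqref{eq:dual} defines the $a_j$. Locally the $c_j$ differ from the basis above by an invertible holomorphic matrix function of $\theta$. The dual families differ by the inverse transpose of this matrix. Hence the poles of $a_j$ are bounded by $P$.

For $\varphi\in C(\partial R)$, put $\varphi_j(\zeta)=\sum_{\theta(x)=\zeta}a_j(x)\varphi(x)$. By \eqref{eq:dual}, $\varphi=\sum_j(\varphi_j\circ\theta)c_j$. Approximating the $\varphi_j$ by trigonometric polynomials proves the last assertion.
\end{proof}

\begin{lem}\label{lem:diag}
Let $Y\colon L^2\otimes\cE\to L^2\otimes\cF$ be bounded and satisfy $YM_\theta=M_\theta Y$. Then $\sum_jM_{a_j}YM_{c_j}$ is multiplication by a $B(\cE,\cF)$-valued function of norm at most $\|Y\|$.
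\end{lem}

\begin{proof}
The space $L^2\otimes\cE$ is a direct integral over $\T$. Its fiber at $\zeta$ is a weighted orthogonal sum of copies of $\cE$ indexed by $\theta^{-1}(\zeta)$. The same holds for $\cF$, with the same weights. Since $Y$ intertwines the unitaries $M_\theta$, it is decomposable:
\[
(Yu)(x)=\sum_{\theta(y)=\theta(x)}Y(x,y)u(y),
\]
with fiber operators of norm at most $\|Y\|$. The diagonal entry $Y(x,x)$ is a compression of a fiber operator, so $\|Y(x,x)\|\leq\|Y\|$ almost everywhere. By \eqref{eq:dual}, $\sum_ja_j(x)(Yc_ju)(x)=Y(x,x)u(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $q'$ be the quotient map by $b_P\cN$. If (1) holds, take $T'=q'M_f$.

Assume (2). Multiplication by $\theta$ is isometric on $H^2\otimes\cE$ and on $H^2\otimes\cF$. The commutant lifting theorem \cite{SNF} therefore gives a contraction $Y\colon H^2\otimes\cE\to H^2\otimes\cF$ with $YM_\theta=M_\theta Y$ and $q'Y=T'$. By Lemma~\ref{lem:dual}, the rule $Y(\overline\theta^{\,l}u)=\overline\theta^{\,l}Yu$ extends $Y$ to a contraction between the $L^2$ spaces. Lemma~\ref{lem:diag} gives a function $f$ with $\|f\|_\infty\leq1$ and $M_f=\sum_jM_{a_j}YM_{c_j}$. Since $\sum_ja_jc_j=1$,
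\[
M_f-Y=\sum_jM_{a_j}\big(YM_{c_j}-M_{c_j}Y\big).
\]
Because $q'Y$ is a module map, each commutator sends $H^2\otimes\cE$ into $b_P\cN$. Also $a_jb_P\in\OR$, so $a_jb_P\cN\subset\cN$. Thus $M_f-Y$ sends $H^2\otimes\cE$ into $\cN$. It follows that $M_f$ sends $H^2\otimes\cE$ into $H^2\otimes\cF$, so $f$ is holomorphic. It also follows that $qM_f=qY=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Take $\cN=b_DH^2\otimes\C^k$ and $T'=q'M_f$. The map $T'$ vanishes on $b_P\cN$, so its norm is $\|\rho_{D+P}(f)\|$. After rescaling, Theorem~\ref{thm:lift} gives an $f'$ of at most this norm with $qM_{f'}=qM_f$. This equality means that $f'-f\in M_k(I_D)$.

On the other hand, $\|\rho_{D+P}(f+h)\|\leq\|f+h\|_\infty$ for every $h$. The distance from $f$ to $M_k(I_D)$ is attained, by a normal family argument. This proves the formula.
\end{proof}

\begin{example}
Let $R=\{r<|z|<1/r\}$. The map $z\mapsto z+1/z$ is a proper map of degree two onto the interior of an ellipse. Composing it with a Riemann map gives a $\theta$ with critical points $\pm1$. Therefore the matrix Pick problem on the annulus is decided by \eqref{eq:pick} with
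\[
z_{n+1}=1,\qquad z_{n+2}=-1,\qquad K(z,w)=\sum_{j\in\mathbb Z}\frac{(z\overline w)^j}{r^{2j}+r^{-2j}} .
\]
\end{example}

The first part of the next corollary covers constrained interpolation on $R$. For example, one may take $A=\C+I_C$ and $I=A\cap I_F$, with $D=C+F$.

\begin{cor}\label{cor:quot}
Let $D$ be an effective divisor on $R$.
\begin{enumerate}
\item Let $A\subset H^\infty$ be a unital subalgebra and let $I$ be an ideal of $A$ containing $I_D$. Then $A/I$ is completely isometrically isomorphic to $\rho_{D+P}(A)/\rho_{D+P}(I)$. This is a quotient of an algebra of matrices of size at most $\deg D+2g$.
\item A unital homomorphism $\sigma\colon H^\infty\to B(\cH)$ vanishing on $I_D$ is completely contractive if and only if it is a compression of a multiple of $\rho_{D+P}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), the kernel $I_{D+P}$ of $\rho_{D+P}$ lies in $I$. Apply Theorem~\ref{thm:dist} to $f+h$ and take the infimum over $h\in M_k(I)$.

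For (2), suppose that $\sigma$ is completely contractive. By Theorem~\ref{thm:dist}, so is the map $\rho_{D+P}(f)\mapsto\sigma(f)$. Extend it to a unital completely positive map on $B(\cM_{D+P})$ and apply Stinespring's theorem. The converse is immediate.
\end{proof}

\section{A lower bound from scalar interpolation}\label{sec:lower}

Call an effective divisor $Q$ \emph{sufficient} for $\mu$ if
\[
\|f+I_F\|\leq\|\rho_{F+Q}(f)\|
\]
for all $f\in H^\infty$ and all finite sets $F$ disjoint from $Q$. This holds whenever the points of $Q$ can serve as auxiliary nodes in the scalar case of Theorem~\ref{A}.

Fix pairwise disjoint closed discs in $\D$ of radius $r_0$, centered at $\lambda_1,\dots,\lambda_g$. For $0<\varepsilon<r_0$, let
\[
R_\varepsilon=\D\setminus\bigcup_{l=1}^g\{|z-\lambda_l|\leq\varepsilon\}.
\]

\begin{thm}\label{thm:lower}
If $\varepsilon$ is small enough, then every divisor on $R_\varepsilon$ that is sufficient for some admissible measure has degree at least $2g$.
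\end{thm}

The proof compares Green functions with the extremal problem for multivalued functions studied by Widom \cite{Wid}. Let $G$ be the Green function of the domain, and put $G_Q=\sum_{q\in Q}G(\cdot,q)$, with multiplicities.

\begin{lem}\label{lem:green}
Let $R=R_\varepsilon$, let $d\mu=w\,ds$, and let $Q$ be sufficient for $\mu$. Let $F_0\subset R$ be finite and disjoint from $Q$, and put $\kappa(z)=\prod_{a\in F_0}(z-a)^{-1}$. Let $h$ be the harmonic function with boundary values $\frac12\log(|\kappa|/w)$. Then there is a holomorphic $u\colon R\to\ell^2$ with
\[
e^{-G_Q}\leq\|u\|e^{-h}\leq1\quad\text{on }R .
\]
\end{lem}

\begin{proof}
Put $\mathcal G=L^2\ominus b_{F_0+Q}H^2$, and let $H_\varphi=\Pi_{\mathcal G}M_\varphi|_{H^2}$ for $\varphi\in C(\partial R)$. We claim that $H_\varphi$ is compact and that
\begin{equation}\label{eq:nehari}
\operatorname{dist}(\varphi,I_{F_0})\leq\|H_\varphi\| .
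\end{equation}
Suppose first that $\varphi=f/(B\circ\theta)$, where $f\in\OR$ and $B$ is a finite Blaschke product with simple zeros outside $\theta(F_0\cup Q\cup P)$. Let $F$ consist of $F_0$ and the zeros of $B\circ\theta$. Multiplying by the unimodular function $B\circ\theta$, we see that $H_\varphi$ has finite rank and that the two sides of \eqref{eq:nehari} equal $\|f+I_F\|$ and $\|\rho_{F+Q}(f)\|$. So \eqref{eq:nehari} holds for these $\varphi$. They are dense in $C(\partial R)$, by Lemma~\ref{lem:dual}, since the zeros of $B$ may tend to $0$. The claim follows.

The form $\kappa\,dz$ annihilates $I_{F_0}$. By \eqref{eq:nehari}, the functional $H_\varphi\mapsto\int\varphi\kappa\,dz$ is well defined and has norm at most $c=\int|\kappa|\,ds$. Extend it to all compact operators and represent it by a trace class operator. This gives $u_j\in H^2$ and $y_j\in\mathcal G$ with
\[
\kappa\,dz=\sum_ju_j\overline{y_j}\,d\mu,\qquad \sum_j\|u_j\|_2^2=\sum_j\|y_j\|_2^2\leq c .
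\]
Write $u=(u_j)$ and $y=(y_j)$. Then $c\leq\int\|u\|\|y\|\,d\mu\leq c$. Equality in both steps forces $\|u\|=\|y\|=e^h$ almost everywhere on $\partial R$.

Define $v=(v_j)$ by $\overline{y_j}\,d\mu=v_j\kappa\,dz$. Then $\|v\|=e^{-h}$ and $\sum_ju_jv_j=1$ on $\partial R$. Since $y_j\in\mathcal G$, (CR) gives $b_Qv_j\in H^2$. The logarithm of the norm of a function in $H^2\otimes\ell^2$ is majorized by the Poisson integral of its boundary values. Applying this to $u$ and to $b_Qv$ gives $\|u\|\leq e^h$ and $\|v\|\leq e^{G_Q-h}$ on $R$. The identity $\sum_ju_jv_j=1$ persists off $Q$, so $1\leq\|u\|e^{G_Q-h}$.
\end{proof}

\begin{lem}\label{lem:neck}
Let $L=\log(r_0/\varepsilon)\geq3$, let $s\in\{\frac13,\frac23\}$, and let $Q$ be sufficient for an admissible measure on $R_\varepsilon$. For each $l$,
\[
G_Q\geq s(1-s)L-\log4\quad\text{on the circle }|z-\lambda_l|=r_0e^{-sL}.
\]
\end{lem}

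\begin{proof}
Put $\xi=(z-\lambda_l)/r_0$. On the annulus $e^{-L}<|\xi|<1$, the function $h$ of Lemma~\ref{lem:green} has the form $\beta\log|\xi|+\operatorname{Re}H$ with $H$ holomorphic. The harmonic extension of the boundary values of $\log|z-a|$ is $\log|z-a|+G(z,a)$. Computing its flux through the $l$-th inner boundary circle gives
\[
\beta=\beta_0-\tfrac12\sum_{a\in F_0}\omega_l(a).
\]
Here $\omega_l$ is the harmonic measure of that circle, and $\beta_0$ does not depend on $F_0$. Let $F_0$ consist of three points off $Q$ on a level set $\{\omega_l=t\}$. Then $\beta=\beta_0-\frac32t$, so we can choose $t\in(0,1)$ with $\beta-s\in\mathbb Z$.

The function $U=ue^{-H}\xi^{s-\beta}$ is now single valued on the annulus, and
\[
\|U\|=\|u\|e^{-h}|\xi|^s\leq|\xi|^s.
\]
Its Laurent coefficients therefore satisfy $\|U_j\|\leq1$ for $j\geq1$ and $\|U_j\|\leq e^{-L(s-j)}$ for $j\leq0$. On the circle $|\xi|=e^{-sL}$ we obtain
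\[
e^{-G_Q}\leq\|U\||\xi|^{-s}\leq\sum_{j\geq1}e^{-sL(j-s)}+\sum_{j\leq0}e^{-(1-s)L(s-j)}\leq4e^{-s(1-s)L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $L'=\log(2/\varepsilon)$ and $\sigma_l(z)=\log(2/|z-\lambda_l|)/L'$. The function $G$ is dominated by the Green function of the annulus $\{\varepsilon<|z-\lambda_l|<2\}$, which contains $R_\varepsilon$. The mean over the circle $\sigma_l=\sigma$ of the latter Green function, with pole $q$, is $L'\,\tau(\sigma,\sigma_l(q))$, where
\[
\tau(\sigma,\sigma')=\min(\sigma,\sigma')\big(1-\max(\sigma,\sigma')\big).
\]

Suppose that there are sufficient divisors $Q$ of degree less than $2g$ along a sequence $\varepsilon\to0$. Enumerate their points with multiplicity. After passing to a subsequence, the degree is constant and each $\sigma_l(q)$ tends to a limit $\sigma_{l,q}\in[0,1]$. Averaging Lemma~\ref{lem:neck} over the circle and dividing by $L'$ gives, in the limit,
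\begin{equation}\label{eq:tent}
\sum_q\tau(s,\sigma_{l,q})\geq s(1-s)\qquad(s=\tfrac13,\tfrac23;\ l=1,\dots,g).
\end{equation}
If $\sigma_{l,q}>0$, then $q\to\lambda_l$. So each $q$ contributes to \eqref{eq:tent} for at most one $l$. Hence, for some $l$, at most one point $q$ contributes. But $\tau(s,\sigma')\geq s(1-s)$ holds only for $\sigma'=s$, and $\sigma_{l,q}$ cannot equal both $\frac13$ and $\frac23$.
\end{proof}

\section{Boundary representations and the $C^*$-envelope}\label{sec:env}

Let $\mathcal A$ be a unital subalgebra of a $C^*$-algebra $\mathfrak A$. A representation of $\mathfrak A$ has the \emph{unique extension property} if it is the only unital completely positive map on $\mathfrak A$ with its restriction to $\mathcal A$. When $\mathcal A$ generates $\mathfrak A$, an irreducible representation with this property is a \emph{boundary representation}. If, moreover, the boundary representations separate the points of $\mathfrak A$, then $\mathfrak A$ is the $C^*$-envelope of $\mathcal A$ \cite{Arv,Ham}.

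In this section $g\geq1$ and $F=\{z_1,\dots,z_n\}$ is fixed. We take for $\mu$ the restriction to $\partial R$ of the form $\omega=d\theta/(2\pi i\theta)$, which is positive there. The divisor of $\omega$ on $X$ is $Z+Z^*$, where $Z=P-\theta^{-1}(0)$ has degree $g-1$.

A unitary representation $\pi$ of $\Fg$ on a Hilbert space $\cH$, of any dimension, defines a flat unitary bundle $E_\pi$ over $\overline R$. Its sections are the functions $u$ on the universal cover with $u\circ\gamma=\pi(\gamma)u$. We extend $E_\pi$ to $X$ by pulling back along the folding map $X\to\overline R$. Thus the fibers over $x$ and $x^*$ coincide.

Let $H^2(\pi)$ be the closure in $L^2(\mu;E_\pi)$ of the sections holomorphic near $\overline R$. Put $\cM_\pi=H^2(\pi)\ominus b_FH^2(\pi)$, and let $\rho_\pi(f)$ be the compression of $M_f$ to $\cM_\pi$. Fixing lifts of the nodes, we obtain an evaluation map $\ev_F\colon H^2(\pi)\to\cH^n$. The matrix $\ev_F\ev_F^*$ consists of the values of the reproducing kernel of $H^2(\pi)$ on $F\times F$. We write $\pi^{(n)}$ for the induced representation of $M_n(C^*(\Fg))$.

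\begin{lem}\label{lem:Psi}
There is a positive invertible $\Psi\in M_n(C^*(\Fg))$ such that $\pi^{(n)}(\Psi)=\ev_F\ev_F^*$ for every $\pi$.
\end{lem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_g$ be free generators. Define a homomorphism $\upsilon$ from $\Fg$ to the unitary group of $M_2(C^*(\Fg))$ by $\upsilon(\gamma_j)=\diag(\gamma_j,\gamma_j^{-1})$. It takes values in the identity component of the group of invertible elements.

By Bungart's Oka principle \cite{Bun}, a holomorphic principal bundle over an open Riemann surface is trivial if its structure group is a connected Banach Lie group. Apply this on a neighborhood of $\overline R$ that retracts onto $\overline R$. We obtain a holomorphic function $S$ on its universal cover, with invertible values in $M_2(C^*(\Fg))$, such that $S\circ\gamma=\upsilon(\gamma)S$.

The function $S^*S$ is single valued and continuous on $\partial R$. Its Toeplitz operator $\mathbf T$ is a positive invertible element of $B(H^2)\otimes_{\min}M_2(C^*(\Fg))$. Let $\epsilon_i\colon H^2\to\C$ be evaluation at $z_i$. The block matrix with entries
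\begin{equation}\label{eq:kernel}
S(z_i)(\epsilon_i\otimes1)\mathbf T^{-1}(\epsilon_j\otimes1)^*S(z_j)^*\in M_2(C^*(\Fg))
\end{equation}
is positive and invertible, because $[\epsilon_i\epsilon_j^*]$ is.

For each $\pi$ we have $\pi^{(2)}\circ\upsilon=\pi\oplus\pi^-$ for a representation $\pi^-$. Multiplication by $\pi^{(2)}(S)$ is an isomorphism of $H^2\otimes\cH^2$ onto $H^2(\pi)\oplus H^2(\pi^-)$. Its Gram operator is the image of $\mathbf T$. Hence the image of \eqref{eq:kernel} is the reproducing kernel of this direct sum. Let $\Psi_{ij}$ be the upper left entry of \eqref{eq:kernel}.
\end{proof}

The function $S$ also transfers the scalar Hardy theory, including (CR), to $H^2(\pi)$. As in \cite{MP,BAS}, define
\[
\Phi\colon H^\infty/I_F\to M_n(C^*(\Fg)),\qquad
\Phi(f+I_F)=\Psi^{-1/2}\diag\big(f(z_1),\dots,f(z_n)\big)\Psi^{1/2}.
\]
The map $J_\pi=\pi^{(n)}(\Psi)^{-1/2}\ev_F$ is a unitary from $\cM_\pi$ onto $\cH^n$, and it carries $\rho_\pi(f)$ to $\pi^{(n)}(\Phi(f+I_F))$. We can now state the main theorem of this section.

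\begin{thm}\label{thm:env}
The homomorphism $\Phi$ is completely isometric. If $n\geq2g+1$, then its range generates $M_n(C^*(\Fg))$, and every unital representation of $M_n(C^*(\Fg))$ has the unique extension property. In particular, $C^*_e(H^\infty/I_F)\cong M_n(C^*(\Fg))$.
\end{thm}

For planar domains the first assertion is Ball's theorem \cite{Ball}. We include the duality argument to cover all surfaces.

\begin{lem}\label{lem:ball}
The homomorphism $\Phi$ is completely isometric.
\end{lem}

\begin{proof}
Each $\rho_\pi$ induces a completely contractive map on $H^\infty/I_F$, so $\Phi$ is completely contractive.

Let $f\in M_k(H^\infty)$. By (CR) and duality, $\|f+M_k(I_F)\|$ is the supremum of $|\int\tr(fh)\,d\mu|$ over the continuous $h\colon\partial R\to M_k$ that annihilate $M_k(I_F)$ and satisfy $\int\tr|h|\,d\mu\leq1$. Fix such an $h$, and put $W=(hh^*)^{1/2}+\varepsilon I$ with $\varepsilon>0$. Give the $M_k$-valued functions the inner product $\langle u,v\rangle=\int\tr(uWv^*)\,d\mu$. With $v=h^*W^{-1}$ we have
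\[
\int\tr(fh)\,d\mu=\langle fI,v\rangle,\qquad v\perp b_FM_k(H^2),
\]
and also $\|v\|\leq1$ and $\|I\|^2\leq1+\varepsilon k\mu(\partial R)$.

Lift $W$ to the boundary of the universal covering disc. There it factors as $W=OO^*$ with $O^{\pm1}\in M_k(H^\infty(\D))$, and $O$ is unique up to a constant unitary factor on the right \cite{RR}. By uniqueness, $O^t\circ\gamma=\pi(\gamma)O^t$ for a unitary representation $\pi$ on $\C^k$. The map $u\mapsto(uO)^t$ is a unitary module map from the weighted Hardy space of rows onto $H^2(\pi)$. Therefore $|\langle fI,v\rangle|\leq\|\rho_\pi(f)\|\,\|I\|$. Now let $\varepsilon\to0$.
\end{proof}

The rest of the proof takes place on the double. Let $\cL=\mathcal O_X(F^*+Z^*)$. This line bundle has degree $n+g-1$ and is canonically trivial near $\overline R$.

\begin{lem}\label{lem:sections}
The space $\cM_\pi$ is the space of holomorphic sections of $E_\pi\otimes\cL$ over $X$. If $\x=(x_1,\dots,x_m)$ consists of $m\leq n-g$ distinct points of $X$, then the evaluation map $\ev_\x$ from $\cM_\pi$ to the sum of the fibers over the $x_j$ is onto.
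\end{lem}

\begin{proof}
By (CR), a section $v$ is orthogonal to $b_FH^2(\pi)$ exactly when $\langle\cdot,v\rangle\omega$ extends to $R$ as a form with values in the dual bundle, of class $H^2$ near the boundary, with at most simple poles on $F$. After reflection, this says that $v$ extends to $R^*$, of class $H^2$ near the boundary, with divisor at least $-F^*-Z^*$. If also $v\in H^2(\pi)$, then the two extensions join holomorphically across $\partial R$, by Morera's theorem. This proves the first assertion.

The bundle $\cL'=\cL(-x_1-\dots-x_m)$ has degree at least $2g-1$. Its tensor product with the tangent bundle of $X$ therefore has a metric of positive curvature. Since $E_\pi$ is flat, the Bochner--Kodaira identity gives $\|\bar\partial^*\alpha\|\geq c\|\alpha\|$ for smooth $(0,1)$-forms $\alpha$ with values in $E_\pi\otimes\cL'$, where $c>0$. This identity is an integration by parts and does not involve the rank of $E_\pi$. By the Hahn--Banach theorem, $\bar\partial v=\alpha$ has an $L^2$ solution for every such $\alpha$, as in \cite{Hor}.

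Given values at the $x_j$, choose a smooth section $u_0$ of $E_\pi\otimes\cL$ that takes these values and is holomorphic near the $x_j$. Solve $\bar\partial v=\bar\partial u_0$ in $E_\pi\otimes\cL'$. Then $u_0-v$ is holomorphic and takes the given values.
\end{proof}

By the open mapping theorem, the norm of $\cM_\pi$ is equivalent to the supremum norm over $X$. So $\ev_\x$ is bounded and, in local trivializations, holomorphic in $\x$. Write $\cM_\pi(\x)$ for its kernel.

\begin{lem}\label{lem:continue}
Let $m\leq n-g$, and let $\Lambda_\x$ be a family of bounded operators defined on $\cM_\pi$ that is holomorphic in $\x$, in local trivializations. Suppose that $\Lambda_\x$ vanishes on $\cM_\pi(\x)$ for all $\x$ in a nonempty open subset of $(\partial R)^m$. Then it does so for all $m$-tuples of distinct points of $X$.
\end{lem}

\begin{proof}
Let $B$ be a right inverse of $\ev_{\x_0}$. Near $\x_0$, the operator $B_\x=B(\ev_\x B)^{-1}$ is a holomorphic right inverse of $\ev_\x$. Thus $1-B_\x\ev_\x$ is a holomorphic idempotent with range $\cM_\pi(\x)$. The hypothesis says that the holomorphic function $\Lambda_\x(1-B_\x\ev_\x)$ vanishes on an open part of $(\partial R)^m$. Such a set is a set of uniqueness, and the space of tuples of distinct points is connected. The identity theorem completes the proof.
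\end{proof}

The next lemma is a form of the convexity argument behind the construction of Ahlfors maps; compare \cite{Ahl,Hei}. Call a holomorphic $1$-form on $X$ \emph{real} if it is real along $\partial R$. The real forms make up a real vector space $\mathcal V$ of dimension $g$, whose complex span consists of all holomorphic forms.

\begin{lem}\label{lem:simplex}
There is a nonempty open set $\cU\subset(\partial R)^{g+1}$ of tuples of distinct points with the following property. If $\x\in\cU$, $\eta\in\mathcal V$, and $(\eta/\omega)(x_j)\geq0$ for all $j$, then $\eta=0$.
\end{lem}

\begin{proof}
For $x\in\partial R$, define $\delta_x\in\mathcal V^*$ by $\delta_x(\eta)=(\eta/\omega)(x)$. A nonzero $\eta\in\mathcal V$ has finitely many zeros and satisfies $\int_{\partial R}\eta=0$, so it changes sign. Thus $0$ is interior to the convex hull of the $\delta_x$, and hence to the convex hull of finitely many of them.

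A proper subspace of $\mathcal V^*$ contains $\delta_x$ for only finitely many $x$. After a small perturbation we may therefore assume that any $g$ of the chosen vectors are linearly independent. By Carath\'eodory's theorem, $0$ is a convex combination of at most $g+1$ of them. By independence, exactly $g+1$ occur, and $0$ is interior to the simplex they span. This is an open condition, and it implies the stated property.
\end{proof}

The following proposition is the key step.

\begin{prop}\label{prop:rigid}
Let $n\geq2g+1$. Suppose that $V\colon\cM_\pi\to\cM_{\pi'}$ is an isometry with $V^*\rho_{\pi'}(f)V=\rho_\pi(f)$ for all $f\in H^\infty$. Then $J_{\pi'}VJ_\pi^*=I_n\otimes\Theta$, where $\Theta$ is an isometry intertwining $\pi$ and $\pi'$.
\end{prop}

\begin{proof}
For $u,v\in\cM_\pi$, define a form on $\partial R$ by
\[
\eta_{u,v}(x)=\big(\langle(Vu)(x),(Vv)(x)\rangle-\langle u(x),v(x)\rangle\big)\,\omega .
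\]
The hypothesis says that $\eta_{u,v}$ annihilates $\OR$. So does its conjugate $\eta_{v,u}$. By (CR) and reflection, $\eta_{u,v}$ extends to a holomorphic form on $X$. We first show that this form is zero.

Let $\x\in\cU$ and $u\in\cM_\pi(\x)$. Then $\eta_{u,u}$ is real and
\[
(\eta_{u,u}/\omega)(x_j)=\|(Vu)(x_j)\|^2\geq0 .
\]
By Lemma~\ref{lem:simplex}, $\eta_{u,u}=0$, and so $(Vu)(x_j)=0$ for all $j$. Hence, for every $v$, the form $\eta_{u,v}$ vanishes at all the $x_j$. Applying Lemma~\ref{lem:simplex} to its real and imaginary parts gives $\eta_{u,v}=0$.

The spaces $\cM_\pi(\x)$, $\x\in\cU$, span a dense subspace of $\cM_\pi$. Indeed, let $y$ be orthogonal to all of them. Since $g+1\leq n-g$, Lemma~\ref{lem:continue} applies to $\Lambda_\x=\langle\cdot,y\rangle$. It shows that $y\perp\cM_\pi(\x)$ for every $(g+1)$-tuple of distinct points of $X$. Take $\x$ in $F^*$. By the first part of Lemma~\ref{lem:sections}, applied to a smaller set of nodes, $\cM_\pi(\x)$ is then the span of the kernel functions at the remaining $n-g-1\geq1$ nodes. These spaces together span $\cM_\pi$, so $y=0$.

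We conclude that $\eta_{u,v}=0$ for all $u,v$. In particular,
\begin{equation}\label{eq:pointwise}
\|(Vu)(x)\|=\|u(x)\|\qquad(u\in\cM_\pi,\ x\in\partial R).
\end{equation}
Apply Lemma~\ref{lem:continue} again, with $m=1$ and $\Lambda_x=\ev_xV$. It shows that $u(x)=0$ implies $(Vu)(x)=0$ at every $x\in X$. Since $\ev_x$ has local holomorphic right inverses, there is a holomorphic bundle map $\Theta\colon E_\pi\to E_{\pi'}$ over $X$ with $Vu=\Theta u$. By \eqref{eq:pointwise}, $\Theta$ is isometric over $\partial R$.

Both bundles are flat and unitary, so $x\mapsto\|\Theta(x)\|$ is subharmonic on the compact surface $X$. It is therefore identically $1$. Let $\xi$ be a flat local section of $E_\pi$ near a point of $\partial R$. The norm of the holomorphic section $\Theta\xi$ attains its maximum $\|\xi\|$ at that point, which is an interior point of $X$. By the maximum principle for Hilbert space valued functions, $\Theta\xi$ is flat. Analytic continuation shows that $\Theta$ is parallel on $X$. In other words, it is a constant isometry that intertwines $\pi$ and $\pi'$.

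Finally, $\ev_FV=(I_n\otimes\Theta)\ev_F$, and $I_n\otimes\Theta$ intertwines $\pi^{(n)}(\Psi)$ and $\pi'^{(n)}(\Psi)$. Hence $J_{\pi'}V=(I_n\otimes\Theta)J_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:env}]
The first assertion is Lemma~\ref{lem:ball}. Put $\mathfrak A=M_n(C^*(\Fg))$. Every unital representation of $\mathfrak A$ is unitarily equivalent to some $\pi^{(n)}$.

Let $\Lambda$ be a unital completely positive map on $\mathfrak A$ that agrees with $\pi^{(n)}$ on the range of $\Phi$. By Stinespring's theorem, $\Lambda=V^*\pi'^{(n)}(\cdot)V$ for some $\pi'$ and some isometry $V$. By Proposition~\ref{prop:rigid}, $V$ intertwines $\pi^{(n)}$ and $\pi'^{(n)}$. So $\Lambda=\pi^{(n)}$, which is the unique extension property.

Let $\mathfrak B\subset\mathfrak A$ be the $C^*$-algebra generated by the range of $\Phi$, and let $\pi^{(n)}$ be the universal representation of $\mathfrak A$. A unitary commuting with $\pi^{(n)}(\mathfrak B)$ satisfies the hypothesis of Proposition~\ref{prop:rigid} with $\pi'=\pi$. It therefore commutes with $\pi^{(n)}(\mathfrak A)$. By the double commutant theorem, $\mathfrak B$ is weak$^*$ dense in $\mathfrak A^{**}$. The Hahn--Banach theorem now gives $\mathfrak B=\mathfrak A$.

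Thus $\mathfrak A$ is a $C^*$-cover of $H^\infty/I_F$ all of whose irreducible representations are boundary representations. Hence it is the $C^*$-envelope.
\end{proof}

\begin{remark}
For finite-dimensional $\pi$, Proposition~\ref{prop:rigid} needs only $n\geq g+2$. The stronger bound was used only to make $\ev_\x$ onto for $(g+1)$-tuples. In finite rank, a dimension count shows that $\ev_\x$ is onto when $\x$ lies in $F^*$. It is therefore onto outside a proper analytic set. The complement of that set is connected and meets $\cU$, so the continuation argument can be carried out there.

Consequently, for $n\geq g+2$, the finite-dimensional irreducible representations of $\Fg$ give pairwise inequivalent boundary representations of $H^\infty/I_F$. Since $C^*(\Fg)$ is residually finite-dimensional \cite{Choi}, the envelope is then the $C^*$-subalgebra of $M_n(C^*(\Fg))$ generated by the range of $\Phi$.
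\end{remark}

\begin{quest}
Does the range of $\Phi$ generate $M_n(C^*(\Fg))$ when $g+2\leq n\leq2g$? What is the envelope when $3\leq n\leq g+1$?
\end{quest}

\end{document}
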